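\documentclass[11pt]{article}
\usepackage[text={6.5in,8.5in},centering]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ln}{\mathcal{L}_n}
\newcommand{\tX}{\tilde X}
\newcommand{\done}{\hfill$\square$\medskip}

\title{An Elementary Analysis of Neural Networks for\\
Partially Linear Quantile Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Partially linear quantile regression with a deep network combines a flexible
fit with an interpretable coefficient. Zhong and Wang (2021) stated that the
network converges at a nearly minimax rate and that the coefficient estimator is
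asymptotically normal. We give short proofs in which Bernstein's and Hoeffding's
inequalities on finite sets replace empirical process theory. The two statements
cannot be proved verbatim, because both are false as printed, and we give a
counterexample to each. The original argument asserts two properties that do not
follow from its assumptions: the fitted network is bounded, and the fit is
optimal along the least favorable direction. Given the first, we obtain the rate
with a smaller logarithmic factor, together with a Bahadur representation of the
coefficient. Given both, we obtain asymptotic normality over the whole stated
range of smoothness. The second property can be dropped if the linear covariates
are centered before fitting.
\end{abstract}

\section{Introduction}

Quantile regression \citep{koenker} describes the effect of covariates on any
part of a response distribution, and its partially linear form \citep{heshi}
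keeps the effects of interest finite dimensional. Deep networks are attractive
for the remaining component, since they adapt to compositional structure
\citep{sh}. \citet{zw} combined the two in deep partially linear quantile
regression (DPLQR). Their main results are a convergence rate for the network
(their Theorem 3.1) and asymptotic normality of the coefficient (their Theorem
3.3). All references to that paper are to the arXiv version of June 2021.

Their proof first establishes consistency by a Glivenko--Cantelli argument. It
then uses bracketing integrals, a maximal inequality and a general rate theorem
from \citet{vw}, and ends with stochastic equicontinuity of the score. For
bounded networks without a linear part, \citet{padilla} obtained the rate that we
prove below, and \citet{ding} obtained sub-Gaussian bounds from Dudley-type
maximal inequalities. On the inferential side, \citet{yan} pointed out that a
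network minimizer need not solve the efficient score equation. They left its
root-$n$ consistency open and studied a penalized, overparameterized estimator
instead.

This paper makes three contributions.
\begin{enumerate}
\item We derive the rate from one application of Bernstein's inequality and
convexity. There is no consistency step, chaining or peeling.
\item We derive the limit law without stochastic equicontinuity over networks.
For a fixed coefficient, the best network depends on the data only through the
nonparametric covariates and the partial residuals. After conditioning on these,
its effect on the score is a sum of independent terms.
\item We show that the printed statements are false, so that some amendment is
unavoidable. Our amendments are the two properties that the original proof
asserts along the way.
\end{enumerate}

Several devices are borrowed. Bernstein's inequality on a net is standard, and
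rescaling by convexity appears in \citet{geer} and \citet{ding}. The integral
form of the check loss is that of \citet{knight}. Comparing two profile
minimizers follows \citet{murphy}, centering follows \citet{robinson}, and our
second counterexample uses random signs in the manner of \citet{assouad}. As in
all the work on compositional rates cited above, the approximation power of
networks is taken from the literature.

Section \ref{sec:prelim} sets up the estimator and Section \ref{sec:theory}
states the results. Section \ref{sec:concl} lists what remains open, and Section
\ref{sec:proofs} contains the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Neural network}

Let $\sigma(x)=\max(x,0)$ act coordinatewise. A network of depth $L$ and widths
$q_0=q,q_1,\ldots,q_L=1$ is a function
$m=T_L\circ\sigma\circ T_{L-1}\circ\cdots\circ\sigma\circ T_1$ on $[0,1]^q$, where
$T_k:\mathbb{R}^{q_{k-1}}\to\mathbb{R}^{q_k}$ is affine. Let $\M_A$ consist of
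the networks with $\|m\|_\infty\le A$ whose parameters lie in $[-1,1]$, at most
$s$ of them being nonzero. We allow $A=\infty$.

\subsection{Model and estimation}

We observe $n$ independent copies of $(U,Y)$, where
$U=(X,Z)\in\mathbb{R}^p\times\mathbb{R}^q$ and
\[
Y=X^\top\theta_0+m_0(Z)+\epsilon,\qquad P(\epsilon\le0\mid U)=\tau\in(0,1).
\]
Write $\Pn$ for the sample average, $P$ for the population average and
$\|\cdot\|$ for the $L^2(P)$ norm. Estimated functions are held fixed under $P$.
Put $\psi(e)=\tau-1(e<0)$ and $\rho(e)=e\psi(e)$. The DPLQR estimator is any
minimizer $(\hat\theta,\hat m)$ of
\begin{equation}\label{erm}
\Ln(\theta,m)=\Pn\rho\{Y-X^\top\theta-m(Z)\}
\quad\text{over}\quad\mathbb{R}^p\times\M_A .
\end{equation}
Its residual is $\hat\epsilon=Y-X^\top\hat\theta-\hat m(Z)$.

\section{Theory}\label{sec:theory}

Let $k$ be the largest integer below $\gamma$. A function is
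$(\gamma,B)$-H\"older if its partial derivatives of orders $0,\ldots,k$ are
bounded by $B$, and those of order $k$ are H\"older continuous with exponent
$\gamma-k$ and constant $B$. Let $\mathcal H$ be the class of compositions
$h_J\circ\cdots\circ h_1:[0,1]^q\to\mathbb{R}$ of maps between cubes of fixed
dimensions, with endpoints in $[-B,B]$, in which each coordinate of $h_j$ is a
$(\gamma_j,B)$-H\"older function of at most $\bar d_j$ arguments. Set
\[
\bar\gamma_j=\gamma_j\prod_{i>j}(\gamma_i\wedge1),\qquad
\alpha=\min_j\frac{\bar\gamma_j}{2\bar\gamma_j+\bar d_j},\qquad
r_n=n^{-\alpha},\qquad \delta=r_n\log^{3/2}n .
\]
With $f(\cdot\mid U)$ the conditional density of $\epsilon$, define
\[
\varphi^*(Z)=\frac{\E\{f(0\mid U)X\mid Z\}}{\E\{f(0\mid U)\mid Z\}},\qquad
\tX=X-\varphi^*(Z),
\]
and let $\Sigma_1=\tau(1-\tau)\E(\tX\tX^\top)$ and
$\Sigma_2=\E\{f(0\mid U)\tX\tX^\top\}$. We use the following assumptions.
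\begin{enumerate}[({A}1)]
\item $m_0\in\mathcal H$.
\item $X$ is bounded, and $Z$ has a density on $[0,1]^q$ that is bounded above
and away from zero.
\item $f(\cdot\mid u)$ is continuously differentiable. For some $b_0,c_0>0$, we
have $1/c_0<f(y\mid u)<c_0$ and $|f'(y\mid u)|<c_0$ for all $u$ and $|y|\le b_0$.
\item $C_0\log n\le L\lesssim\log n$, $s\asymp nr_n^2\log n$, and
$nr_n^2\lesssim q_k\lesssim n$ for $1\le k<L$. Here $C_0$ is the constant
introduced before \eqref{approx}.
\item $\Sigma_1$ and $\Sigma_2$ are positive definite.
\item $\alpha>1/4$, that is, $\bar\gamma_j>\bar d_j/2$ for all $j$.
\end{enumerate}
These are the assumptions of \citet{zw}. They print only upper bounds on $L$ and
$s$, which would allow $s=0$. The lower bounds in (A4) are those of the
approximation theorem that they invoke.

\begin{theorem}\label{thm:rate}
Assume (A1)--(A5) and $B<A<\infty$. There is a constant $C$, not depending on
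$(\theta_0,m_0)$, such that for large $n$, with probability at least
$1-2e^{-n\delta^2}$, every minimizer satisfies
\[
|\hat\theta-\theta_0|+\|\hat m-m_0\|_{L^2([0,1]^q)}\le Cr_n\log^{3/2}n .
\]
\end{theorem}

The original statement has $\log^2n$ in place of $\log^{3/2}n$. For the limit
law, let $R_n=\Pn\tX\psi(\hat\epsilon)$, and consider the property
\begin{quote}
(S)\quad with probability tending to one, $t=0$ minimizes
$t\mapsto\Pn\rho(\hat\epsilon-t^\top\tX)$.
\end{quote}
The original proof asserts (S) at the point where it introduces $L_n^*$. This
does not follow from \eqref{erm}, because $\hat m-t^\top\varphi^*$ need not be a
network.

\begin{theorem}\label{thm:normal}
Assume (A1)--(A5) and $B<A<\infty$, and let
$\eta=\delta^2+(\delta/n)^{1/2}\log n$. Then
\begin{equation}\label{bahadur}
\Sigma_2(\hat\theta-\theta_0)=\Pn\tX\psi(\epsilon)-R_n+O_p(\eta).
\end{equation}
Moreover, $R_n=O_p(\delta^2+\delta\|\varphi^*\|)$, and $R_n=O_p(\delta^2)$ under
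(S). If (A6) holds as well, then
\begin{equation}\label{clt}
\sqrt n(\hat\theta-\theta_0)\to N(0,\Sigma_2^{-1}\Sigma_1\Sigma_2^{-1})
\end{equation}
in distribution whenever $R_n=o_p(n^{-1/2})$, and in particular under (S).
\end{theorem}

Under (A6) we have $\eta=o(n^{-1/2})$. Hence $R_n=o_p(n^{-1/2})$ is also
necessary for $\hat\theta$ to have the influence function
$\Sigma_2^{-1}\tX\psi(\epsilon)$. Both theorems remain valid, as $O_p$
statements, for the choice $A=\infty$ of \citet{zw}, provided that
$\|\hat m\|_\infty=O_p(1)$. Indeed, a minimizer over $\M_\infty$ that lies in
$\M_A$ is a minimizer over $\M_A$.

Conditioning does more than shorten the proof. Since $\psi$ jumps, a perturbation
of size $\delta$ changes it by $\delta^{1/2}$ in $L^2$, and not by $\delta$ as
the original entropy calculation supposes. A uniform bound over networks
therefore leaves a remainder of order $\delta^{3/2}$, which is negligible only
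for $\alpha>1/3$. Conditioning covers all $\alpha>1/4$. \citet{galvao} closed an
analogous gap for panel quantile regression by other means.

The bound on $R_n$ also gives a result with no hypothesis on the fit.

\begin{corollary}\label{cor:center}
Assume (A1)--(A6) and $B<A<\infty$. Let $\bar\theta$ and $\bar\varphi$ be pilot
estimators, independent of the sample, with $\bar\varphi$ bounded by a constant,
$|\bar\theta-\theta_0|=O_p(r_n\log^2n)$ and
$\|\bar\varphi-\varphi^*\|=O_p(n^{-1/4})$. Then the estimator \eqref{erm} with
response $Y-\bar\theta^\top\bar\varphi(Z)$ and linear covariate
$X-\bar\varphi(Z)$ satisfies \eqref{clt}.
\end{corollary}

By Theorem \ref{thm:rate}, DPLQR on $n/\log n$ held-out observations supplies
$\bar\theta$. For homoscedastic errors, $\bar\varphi$ is an ordinary regression
estimate of $\E(X\mid Z)$. If in addition $X$ is independent of $Z$, a sample
mean suffices.

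Finally, neither boundedness nor a condition on $R_n$ can simply be omitted.

\begin{theorem}\label{thm:false}
Let $p=q=J=\gamma_1=B=1$ and $\tau=1/2$, and take any architecture obeying (A4).
\begin{enumerate}[(i)]
\item For $A=\infty$, there is a distribution satisfying (A1)--(A6) under which
$\|\hat m-m_0\|\to\infty$ in probability.
\item For each $1<A\le\infty$, there is a distribution satisfying (A1)--(A6),
with bounded errors independent of $U$, under which
$\limsup_nP(|\hat\theta-\theta_0|>n^{-0.49})\ge1/2$.
\end{enumerate}
In both cases $X\in[0,1]$, and the conclusion holds for every choice of
minimizer.
\end{theorem}

\section{Conclusion}\label{sec:concl}

The rate and the limit law of DPLQR follow from convexity and two classical
inequalities, once the properties used in the original proof are made explicit.
The printed statements themselves are refuted by Theorem \ref{thm:false}. We have
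not revisited the minimax lower bound of \citet{zw}, which does not involve the
estimator.

Two questions remain. Our first counterexample has very heavy tails, and we do
not know whether $A=\infty$ is harmless for light tails. Our second has a rough
$\varphi^*$, and we do not know whether the uncentered estimator satisfies
\eqref{clt} when $\varphi^*$ is smooth and nonzero.

\section{Proofs of Theorems}\label{sec:proofs}

Throughout, $n$ is large and constants do not depend on $n$ or $(\theta_0,m_0)$.
We need two facts about networks.

The first is the approximation theorem of \citet[proof of Theorem 1]{sh}; see
also \citet{shvu}. There is a constant $C_0$, depending only on $\mathcal H$,
such that under (A4) every $m_0\in\mathcal H$ admits $m^*\in\M_\infty$ with
\begin{equation}\label{approx}
\|m^*-m_0\|_\infty\lesssim r_n .
\end{equation}
Since $\|m_0\|_\infty\le B<A$, we have $m^*\in\M_A$.

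The second, also found in \citet{sh}, is that $\M_A$ contains a sup-norm
$n^{-2}$-net $\mathcal N$ with $\log|\mathcal N|\lesssim n\delta^2$, even for
$A=\infty$. To see this, let $w$ be the largest width. By induction, the values
in layer $k$ are at most $(w+1)^k$ in size, and they move by at most
$k\kappa(w+1)^k$ when each parameter moves by at most $\kappa$. Round the
parameters toward zero to multiples of $\kappa=n^{-2}/\{2L(w+1)^L\}$. There are
at most $\{Lw(w+1)(2/\kappa+1)\}^s=e^{O(sL\log n)}$ outcomes. Keep one member of
$\M_A$ for each outcome that occurs.

Now let $A<\infty$. The vector $V=(\tX,\varphi^*(Z))\in\mathbb{R}^{2p}$ is
bounded, and $X^\top t=(t,t)^\top V$. The class
\[
\G=\{b^\top V+\lambda(m-m_0):\ |b|\le2,\ 0\le\lambda\le1,\ m\in\M_A\}
\]
is uniformly bounded and has an $O(n^{-2})$-net of log-cardinality
$O(n\delta^2)$.

\begin{lemma}\label{lem}
Let $F_g=\Phi(U,\epsilon,g(U))$ be bounded by a constant for $g\in\G$, where
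$\Phi$ is nonrandom and $n$-Lipschitz in its last argument. With probability at
least $1-2e^{-n\delta^2}$,
\[
|(\Pn-P)F_g|\lesssim\delta\|F_g\|+\delta^2\qquad\text{for all }g\in\G .
\]
\end{lemma}

\noindent\textbf{Proof.} For a bounded $F$, Bernstein's inequality gives
$|(\Pn-P)F|\lesssim\|F\|(x/n)^{1/2}+x/n$ with probability at least $1-2e^{-x}$.
Apply it at every point of the net, with $x$ equal to $n\delta^2$ plus the
log-cardinality. Moving $g$ to the net changes $F_g$ uniformly by $O(1/n)$, which
is $O(\delta^2)$. \done

Put $G(y)=P(\epsilon<y\mid U)-\tau=-\E\{\psi(\epsilon-y)\mid U\}$. This function
is monotone and bounded. So (A3) gives
\begin{equation}\label{cdf}
|G(y)|\lesssim|y|,\qquad G(y)=f(0\mid U)y+O(y^2),\qquad
G(y)/y\gtrsim1\ \text{ on bounded sets}.
\end{equation}

\noindent\textbf{Proof of Theorem \ref{thm:rate}.}
Let $\ell_g=\rho(\epsilon-g)-\rho(\epsilon)=-\int_0^g\psi(\epsilon-y)\,dy$. Then
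$|\ell_g|\le|g|$, and $P\ell_g=\E\int_0^gG(y)\,dy\asymp\|g\|^2$ on $\G$ by
\eqref{cdf}. Lemma \ref{lem} therefore yields
\begin{equation}\label{two}
c\|g\|^2-C\delta^2\le\Pn\ell_g\le C(\|g\|^2+\delta^2)
\qquad\text{for all }g\in\G .
\end{equation}
Write $\hat t=\hat\theta-\theta_0$, $\hat h=\hat m-m_0$,
$\hat g=X^\top\hat t+\hat h$ and $\lambda=1/\max(1,|\hat t|)$, so that
$\lambda\hat g\in\G$. Convexity, optimality and \eqref{approx} give
\[
\Pn\ell_{\lambda\hat g}\le\lambda\Pn\ell_{\hat g}
\le\lambda\Pn\ell_{m^*-m_0}\le C\delta^2 ,
\]
and hence $\|\lambda\hat g\|\lesssim\delta$. Since
$\E\{f(0\mid U)\tX\mid Z\}=0$, we have
$\hat t^\top\Sigma_2\hat t\le P\{f(0\mid U)\hat g^2\}$. Thus
$\min(1,|\hat t|)=\lambda|\hat t|\lesssim\delta$. This forces $\lambda=1$, so
$|\hat t|+\|\hat h\|\lesssim\delta$, and (A2) completes the proof. \done

\noindent\textbf{Proof of Theorem \ref{thm:normal}.}
All bounds below hold on one event of probability tending to one. We first count
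small residuals. For any fixed $K\ge1$, uniformly over $g\in\G$ with
$\|g\|\lesssim\delta$,
\begin{equation}\label{count}
\Pn1(|\epsilon-g|\le\delta^2)\lesssim\delta^2,\qquad
\Pn H1(|\epsilon|\le H)\lesssim\delta^2,\quad\text{where }H=|g|+K\delta .
\end{equation}
Indeed, the summands are at most $(2-|\epsilon-g|/\delta^2)_+$ and
$(2H-|\epsilon|)_+$. These majorants have first and second moments $O(\delta^2)$,
by (A3) and $P(|g|>b_0/2)\lesssim\delta^2$ for the former and by \eqref{cdf} for
the latter. Lemma \ref{lem} applies to both.

For $b=(t,t')\in\mathbb{R}^{2p}$ and $h\in\M_A-m_0$, put
\[
e_b=\epsilon-b^\top V,\qquad Q(b,h)=\Pn\rho(e_b-h),\qquad
S(b,h)=\Pn\tX\psi(e_b-h).
\]
With $\hat b=(\hat t,\hat t)$, the function $\hat h$ minimizes $Q(\hat b,\cdot)$,
and $R_n=S(\hat b,\hat h)$. By Theorem \ref{thm:rate}, we can choose $C_1$ so
that $|\hat b|\le C_1\delta$. Fix an $n^{-2}$-net of the ball
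$\{|b|\le2C_1\delta\}$ with $O(n^{4p})$ points, and call it the grid. For $b$ in
the grid, let $h_b$ be the first minimizer of $Q(b,\cdot)$ in a fixed ordering of
$\mathcal N-m_0$. Since $Q(b,h_b)\le Q(b,m^*-m_0)+n^{-2}$, inequality \eqref{two}
gives $\|h_b\|\lesssim\delta$.

\smallskip\noindent\emph{Step 1: on the grid,}
\begin{equation}\label{grid}
S(b,h_b)=\Pn\tX\psi(\epsilon)-\Sigma_2t+O(\eta).
\end{equation}
By \eqref{cdf} and $\E\{f(0\mid U)\tX\mid Z\}=0$, the variable
$\tX\{\psi(e_b)-\psi(\epsilon)\}$ has mean $-\Sigma_2t+O(\delta^2)$ and second
moment $O(\delta)$. Bernstein's inequality with $x=\log^2n$ and a union bound
over the grid give \eqref{grid} with $S(b,0)$ on the left. It remains to bound
$\Pn\tX D$, where $D=\psi(e_b-h_b)-\psi(e_b)\in\{0,\pm1\}$.

Let $\mu=\E(\tX\mid Z,e_b)$. On $\{e_b=y\}$,
\[
\mu=\frac{\E\{\tX f(y+b^\top V\mid U)\mid Z\}}{\E\{f(y+b^\top V\mid U)\mid Z\}}
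=O(|y|+\delta).
\]
For $|y|\le b_0/2$ this follows from (A3) and the same orthogonality, and
otherwise from the boundedness of $\tX$. Take $K$ with $|b^\top V|\le K\delta$,
and put $H=|h_b|+K\delta$. If $D\ne0$, then $|e_b|\le|h_b|$, so $|\epsilon|\le H$
and $|\mu|\lesssim H$. By \eqref{count},
\[
|\Pn\mu D|\lesssim\delta^2,\qquad
\Pn D^2\le\delta^{-1}\Pn H1(|\epsilon|\le H)\lesssim\delta .
\]
Now condition on $(Z_i,e_{b,i})_{i\le n}$. This fixes $h_b$ and every $D_i$,
while the $\tX_i-\mu_i$ remain independent, bounded and centered. By Hoeffding's
inequality,
\[
|\Pn(\tX-\mu)D|\lesssim(\Pn D^2/n)^{1/2}\log n
\]
except with probability $2pe^{-\log^2n}$. A union bound over the grid proves
\eqref{grid}.

\smallskip\noindent\emph{Step 2: from the grid to the estimator.}
For a unit vector $v\in\mathbb{R}^p$, let $b(y)=\hat b+(yv,0)$. Take a grid point
$b$ within $n^{-2}$ of $b(1/n)$. The function $\hat h$ is optimal at $b(0)$, and
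$h_b$ is optimal up to $O(n^{-2})$ at $b(1/n)$. Therefore
\[
Q(b(1/n),h_b)-Q(b(0),h_b)\le Q(b(1/n),\hat h)-Q(b(0),\hat h)+O(n^{-2}).
\]
Each difference equals $-\int_0^{1/n}v^\top S(b(y),h)\,dy$ for the corresponding
$h$. Shifting all residuals by $O(1/n)\le\delta^2$ changes $S$ by $O(\delta^2)$,
by the first bound in \eqref{count}. Multiplying by $n$ and using \eqref{grid},
we obtain
\[
v^\top R_n\le v^\top S(b,h_b)+O(\delta^2)
=v^\top\{\Pn\tX\psi(\epsilon)-\Sigma_2\hat t\}+O(\eta).
\]
This holds for all $v$, which proves \eqref{bahadur}.

\smallskip\noindent\emph{Step 3: the term $R_n$.}
Suppose that $t=0$ minimizes $\Pn\rho(\hat\epsilon-t^\top T)$ for a bounded
regressor $T$. One-sided derivatives and \eqref{count} give
$|\Pn T\psi(\hat\epsilon)|\lesssim\Pn1(\hat\epsilon=0)\lesssim\delta^2$. Under (S)
we may take $T=\tX$, and we may always take $T=X$.

For the general bound it remains to control $\Pn\varphi^*\psi(\hat\epsilon)$. Let
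$\psi_1$ be $\psi$ with its jump replaced by linear interpolation on
$[-\delta^2,0]$. By \eqref{count}, this replacement costs $O(\delta^2)$. By
\eqref{cdf}, $|\E\{\psi_1(\epsilon-y)\mid U\}|\lesssim|y|+\delta^2$. Lemma
\ref{lem}, applied to the coordinates of $\varphi^*\psi_1(\epsilon-g)$, now gives
$|R_n|\lesssim\delta^2+\delta\|\varphi^*\|$.

Finally, \eqref{clt} follows from \eqref{bahadur} and the central limit theorem,
since $\tX\psi(\epsilon)$ has mean zero and covariance $\Sigma_1$. \done

\noindent\textbf{Proof of Corollary \ref{cor:center}.}
The proofs above remain valid with $\delta=r_n\log^2n$. About $m_0$, they use
only that it is bounded and within $O(\delta)$ of $\M_A$ in the sup-norm.
Condition on the pilots, restricted to an event of arbitrarily high probability
on which their errors are at most a constant times the stated rates. The new data
follow the same model, with $m_0$ replaced by
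$m_0+(\theta_0-\bar\theta)^\top\bar\varphi$ and $\varphi^*$ by
$\varphi^*-\bar\varphi$. The quantities $\theta_0,\epsilon,\tX,\Sigma_1,\Sigma_2$
are unchanged. Hence $R_n=O_p(\delta^2+\delta n^{-1/4})=o_p(n^{-1/2})$. \done

\noindent\textbf{Proof of Theorem \ref{thm:false}(i).}
Let $\theta_0=0$ and $m_0=0$. Take $X$ Bernoulli$(1/2)$, $Z$ uniform, and
$\epsilon$ the hyperbolic sine of a standard Cauchy variable, all independent.
The assumptions hold, and $P(\epsilon>x)\sim1/(\pi\log x)$.

Every weight matrix has Frobenius norm at most $\sqrt s$. So every network is
$\Gamma$-Lipschitz with $\Gamma=s^{L/2}$, and $\log\Gamma\asymp\log^2n$. Let
$w=\lfloor\sqrt{s/L}\rfloor$. For $z_0\in[0,1]$, the spike
$w^{L-2}(n^{-3}-|z-z_0|)_+$ belongs to $\M_\infty$. Its first layer computes
$\sigma(z-z_0)$ and $\sigma(z_0-z)$, its second makes $w$ copies of
$(n^{-3}-|z-z_0|)_+$, and the later layers have all-ones weights on $w$ units.
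This takes at most $Lw^2\le s$ parameters. The height of the spike is
$\Gamma^{1-o(1)}$ and at most $\Gamma$.

With probability tending to one, the $Z_i$ are $n^{-3}$-separated and some $Y_j$
exceeds $\Gamma$. The spike at $Z_j$ then lowers the sum of absolute residuals,
relative to the zero fit, by its height. A minimizer does at least as well, so
$|\hat\theta|+\|\hat m\|_\infty\ge\Gamma^{1-o(1)}/n=\Gamma^{1-o(1)}$. Also,
$\hat\theta$ is a median of $\{Y_i-\hat m(Z_i):X_i=1\}$, so
$|\hat\theta|\le\|\hat m\|_\infty+1$ with probability tending to one. Thus
$\|\hat m\|_\infty\ge\Gamma^{1-o(1)}$, and the Lipschitz bound gives
$\|\hat m\|^2\ge\Gamma^{2-o(1)}\to\infty$. \done

\noindent\textbf{Proof of Theorem \ref{thm:false}(ii).}
We let $X$ and $m_0$ share oscillations that are too fine to be learned.

\smallskip\noindent\emph{Construction.}
For $k\ge1$, cut $I_k=(2^{-k},2^{1-k}]$ into cells $\Delta$ of length
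$a_k=2^{-2k^2}$. Let $\xi_\Delta$ and $\omega_k$ be independent fair signs, and
put
\[
m_0(z)=\sum_\Delta\xi_\Delta\operatorname{dist}(z,\Delta^c),\qquad
\chi_k=\sum_{\Delta\subset I_k}\xi_\Delta1_\Delta,\qquad
\varphi=\frac12+\frac14\sum_k\omega_k\chi_k .
\]
Let $\theta_0=0$ and $X=\varphi(Z)+\zeta/4$. Here $Z$ is uniform, $\zeta$ is a
fair sign, and $\epsilon$ has density $f(e)=\cos^2(\pi e/2)$ on $[-1,1]$, all
independent. For every choice of the $\xi_\Delta$ and $\omega_k$, (A1)--(A6) hold
with the same constants, with $r_n=n^{-1/3}$ and $\Sigma_2=1/16$. We work along
$n=2^{5k^2}$, so that $a:=a_k=n^{-2/5}$ and $2^{-k}=n^{-o(1)}$.

Let $\bar m$ denote $m$ truncated to $[-3,3]$. For $|\theta|\le1$ we have
$|Y-\theta X|\le3$, and hence
$\Ln(\theta,m)=\Ln(\theta,\bar m)+\Pn|m-\bar m|/2$. So truncation does not
increase the loss, and it leaves the convex function
$D_m(\theta)=\Ln(\theta,m)-\Ln(0,m)$ unchanged on $[-1,1]$. Lemma \ref{lem} and
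\eqref{two} apply to the truncated class, even when $A=\infty$.

Let $m'$ be the first minimizer of $\Ln(0,\cdot)$ in $\mathcal N$, and let
$\tilde m$ be its truncation. This function depends only on $(Z_i,Y_i)_{i\le n}$.
By \eqref{two}, $\|\tilde m-m_0\|\lesssim\delta$ with probability tending to one.
Put $\beta=\int\varphi(\tilde m-m_0)$.

\smallskip\noindent\emph{The bias $\beta$ is large.}
The likelihood of $(Z_i,Y_i)_{i\le n}$ factorizes over cells. Given these data,
the $\xi_\Delta$ are therefore independent, with means $\pi_\Delta$, say. Fix the
other signs, and let $p_\pm$ be the densities of these data when
$\xi_\Delta=\pm1$. For $\Delta\subset I_k$,
\[
\E\pi_\Delta^2=\int\frac{(p_+-p_-)^2}{2(p_++p_-)}
\le\int(\sqrt{p_+}-\sqrt{p_-})^2\lesssim na^3 ,
\]
because squared Hellinger distance is subadditive over observations and $\sqrt f$
is Lipschitz with compact support. By Cauchy--Schwarz, the conditional second
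moment of $\int\chi_k\tilde m$ is at most
\[
\Big(1+\sum_{\Delta\subset I_k}\pi_\Delta^2\Big)
\sum_{\Delta\subset I_k}\Big(\int_\Delta\tilde m\Big)^2
\le O_p(na^2)\,a\int_{I_k}\tilde m^2=O_p(na^3\delta^2),
\]
where we used $|m_0|\le a\le\delta$ on $I_k$. Thus
$\int\chi_k\tilde m=O_p(n^{-13/30}\log^{3/2}n)$. This is negligible beside
$\int\chi_km_0=2^{-k}a/4=n^{-2/5-o(1)}$. The sign $\omega_k$ is independent of
$\tilde m$ and all other signs, and one of its two values gives
$|\beta|\ge|\int\chi_k(\tilde m-m_0)|/4$. Hence
\begin{equation}\label{bias}
|\beta|\ge n^{-2/5-o(1)}\quad\text{with probability at least }1/2-o(1).
\end{equation}

\smallskip\noindent\emph{A large bias moves $\hat\theta$.}
Let $\nu=n^{-5/12}$, and consider $h=\bar m-m_0$ with $\|h\|\lesssim\delta$. Then
\[
D_m(\pm\nu)=\mp\nu\,\Pn\{X\psi(\epsilon)+F_h\},\qquad
F_h=\int_0^1X\{\psi(\epsilon-h\mp y\nu X)-\psi(\epsilon)\}\,dy .
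\]
The function $F_h$ is $O(1/\nu)$-Lipschitz in $h$. By \eqref{cdf},
$\|F_h\|^2\lesssim\delta$ and $PF_h=-\int\varphi h+O(\nu)$. Both $\delta^{3/2}$
and $n^{-1/2}$ are $o(\nu)$. So Lemma \ref{lem} shows that, with probability
tending to one and uniformly in such $h$,
\begin{equation}\label{slope}
D_m(\pm\nu)=\pm\nu\int\varphi h+O(\nu^2).
\end{equation}
Suppose that some minimizer has $|\hat\theta|\le n^{-0.49}$. By \eqref{two}, the
truncation of $\hat m$ is within $O(\delta)$ of $m_0$. Then \eqref{slope} gives
$D_{\hat m}(\pm\nu)\le C\delta\nu$, and convexity gives
$D_{\hat m}(\hat\theta)\ge-C\delta|\hat\theta|$. Consequently,
\[
-C\delta|\hat\theta|-n^{-2}\le\Ln(\hat\theta,\hat m)-\Ln(0,m')
\le\min_\pm D_{m'}(\pm\nu)\le-\nu|\beta|+C\nu^2 .
\]
It follows that $|\beta|\lesssim\nu+\delta n^{-0.49}/\nu=o(n^{-0.405})$, which is
impossible on the event in \eqref{bias}.

Let $p_k$ be the probability, given the $\xi_\Delta$ and all the $\omega_j$, that
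every minimizer has $|\hat\theta|>n^{-0.49}$ at $n=2^{5k^2}$. We have shown that
$\liminf_k\E p_k\ge1/2$. By Fatou's lemma, $\E\limsup_kp_k\ge1/2$. Some fixed
choice of signs therefore has $\limsup_kp_k\ge1/2$. \done

\begin{thebibliography}{99}
\bibitem[Assouad(1983)]{assouad}
Assouad, P. (1983). Deux remarques sur l'estimation.
\emph{C. R. Acad. Sci. Paris S\'er. I} 296, 1021--1024.
\bibitem[Ding et al.(2025)]{ding}
Ding, Y., Li, R. and Xue, L. (2025). New empirical process tools and their
applications to robust deep ReLU networks and phase transitions for nonparametric
regression. arXiv:2511.15841.
\bibitem[Galvao et al.(2020)]{galvao}
Galvao, A. F., Gu, J. and Volgushev, S. (2020). On the unbiased asymptotic
normality of quantile regression with fixed effects.
\emph{J. Econometrics} 218, 178--215.
\bibitem[He and Shi(1996)]{heshi}
He, X. and Shi, P. (1996). Bivariate tensor-product B-splines in a partly linear
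model. \emph{J. Multivariate Anal.} 58, 162--181.
\bibitem[Knight(1998)]{knight}
Knight, K. (1998). Limiting distributions for $L_1$ regression estimators under
general conditions. \emph{Ann. Statist.} 26, 755--770.
\bibitem[Koenker and Bassett(1978)]{koenker}
Koenker, R. and Bassett, G. (1978). Regression quantiles.
\emph{Econometrica} 46, 33--50.
\bibitem[Murphy and van der Vaart(2000)]{murphy}
Murphy, S. A. and van der Vaart, A. W. (2000). On profile likelihood.
\emph{J. Amer. Statist. Assoc.} 95, 449--465.
\bibitem[Padilla et al.(2020)]{padilla}
Padilla, O. H. M., Tansey, W. and Chen, Y. (2020). Quantile regression with ReLU
networks: estimators and minimax rates. arXiv:2010.08236.
\bibitem[Robinson(1988)]{robinson}
Robinson, P. M. (1988). Root-$N$-consistent semiparametric regression.
\emph{Econometrica} 56, 931--954.
\bibitem[Schmidt-Hieber(2020)]{sh}
Schmidt-Hieber, J. (2020). Nonparametric regression using deep neural networks
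with ReLU activation function. \emph{Ann. Statist.} 48, 1875--1897.
\bibitem[Schmidt-Hieber and Vu(2024)]{shvu}
Schmidt-Hieber, J. and Vu, D. (2024). Correction to ``Nonparametric regression
using deep neural networks with ReLU activation function''.
\emph{Ann. Statist.} 52, 413--414.
\bibitem[van de Geer(2002)]{geer}
van de Geer, S. (2002). M-estimation using penalties or sieves.
\emph{J. Statist. Plann. Inference} 108, 55--69.
\bibitem[van der Vaart and Wellner(1996)]{vw}
van der Vaart, A. W. and Wellner, J. A. (1996).
\emph{Weak Convergence and Empirical Processes}. Springer.
\bibitem[Yan et al.(2025)]{yan}
Yan, S., Chen, Z. and Yao, F. (2025). Semiparametric M-estimation with
overparameterized neural networks. arXiv:2504.19089.
\bibitem[Zhong and Wang(2021)]{zw}
Zhong, Q. and Wang, J.-L. (2021). Neural networks for partially linear quantile
regression. arXiv:2106.06225.
\end{thebibliography}
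\end{document}
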